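# One Call to Any Hard #CSP Captures GapP: How Much Postprocessing Does Counting Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every counting constraint satisfaction problem is polynomial-time solvable or #P-hard. The known proofs use Turing reductions, which make many calls and interpolate. Bannach, Demaine, Gomez, and Hecher showed that two calls and a subtraction suffice for #2SAT, and they asked what a single call can do.

We prove a one-call dichotomy for all counting CSPs with algebraic complex weights on any finite domain $D$. Either the partition function $Z$ is computable in polynomial time, or every GapP function $g$ satisfies $Z(I_x)=P(g(x))$ for a polynomial-time computable instance $I_x$. The polynomial $P$ depends only on $|x|$, is efficiently computable, is injective on the range of $g$, and has degree at most $\log_2|D|$.

Consequently, deciding $Z(I)=t$ is in P or $\mathrm{C_=P}$-complete. For real weights, deciding $Z(I)\ge t$ is in P or PP-complete. Both statements hold under many-one reductions, and they cover models with an FPRAS such as the ferromagnetic Ising model. The degree bound is optimal. One subtraction and one division suffice on domains of size at most three, but not on all domains of size four unless NP = RP.

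*Index Terms:* counting CSP, dichotomy, GapP, PP, many-one reduction, arithmetic postprocessing, Ising model

## I. Introduction

The function problem #CSP($F$) is specified by a finite set $F$ of functions on a finite domain $D$. Their values are algebraic and generate a number field $\mathbb K\subseteq\mathbb C$. An instance $I$ is a set of variables together with a list of *constraints*, each of which applies a function from $F$ to a tuple of variables. The task is to compute
$$Z_F(I)=\sum_{\sigma}\ \prod_{(\psi,\mathbf v)\in I}\psi(\sigma(\mathbf v)),$$
where $\sigma$ ranges over all assignments. Examples are #2SAT, counting graph homomorphisms, and the Ising and Potts models. Bulatov [5] and Dyer and Richerby [14] classified these problems for relations, and Cai and Chen [7] did so in general.

**Fact 1** ([7]). *#CSP($F$) is polynomial-time solvable or #P-hard under Turing reductions.*

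A Turing reduction may do a great deal of work outside its oracle. Bannach, Demaine, Gomez, and Hecher [2] asked how much of this work is needed. Their answer for #2SAT involves GapP, the class of differences of two #P functions.

**Fact 2** ([2]). *Every GapP function is the difference of the model counts of two logspace-computable monotone 2-CNFs.*

They also merge the two calls into one and separate the counts again by integer division. They leave open the exact power of a single call, and how much postprocessing each variant of #SAT requires. They expect that simulating negation by subtraction needs a second, symmetric call.

**The quest for many-one hardness.** These questions bear directly on the two basic decision problems about a count. Given an instance $I$ and a number $t\in\mathbb K$, they are:

- EXACT($F$): is $Z_F(I)=t$?
- THRESHOLD($F$), for real $F$: is $Z_F(I)\ge t$?

Fact 1 gives neither problem a many-one lower bound. It does not even make EXACT($F$) coNP-hard. Fact 2 compares two unknown counts, whereas here one side is an explicit number. Extracting two counts from one does not preserve order.

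The difficulty is clearest for the ferromagnetic Ising model. All assignments have positive weight, so no gadget can forbid anything. The model also has an FPRAS [16], so the hard information must be a tiny fraction of $Z$. A many-one reduction has to predict all the rest of $Z$ exactly.

### A. Contribution I: A Dichotomy with a Single Call

We call $F$ *tame* if every matrix realized by a gadget becomes block-rank-one when its entries are raised to a suitable power (Definition 8). Throughout, $\Delta=\lfloor\log_2|D|\rfloor$.

**Theorem 3 (One-Call Dichotomy).** *If $F$ is tame, then $Z_F$ is computable in polynomial time. Otherwise, for every $g\in\mathrm{GapP}$ there are polynomial-time computable maps $x\mapsto I_x$ and $1^n\mapsto(B_n,P_n)$, with $B_n\in\mathbb N$ and $P_n\in\mathbb K[t]$, such that:*

1. *$Z_F(I_x)=P_n(g(x))$ and $|g(x)|\le B_n$ whenever $|x|=n$;*
2. *$\deg P_n\le\Delta$;*
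3. *the real part or the imaginary part of $P_n$ is strictly increasing on $[-B_n,B_n]$.*

The core of the proof concerns non-negative weights. A *local sum* of length $m$ is a list $f=(f_1,\dots,f_m)$ of Boolean functions of $\eta\in\{0,1\}^m$, each given as a truth table on at most four variables. Its *bias* is
$$\gamma(f)=2^{-m}\sum_\eta(-1)^{f_1(\eta)+\dots+f_m(\eta)}.$$
We always take $m$ even and at least $2\Delta+2$. For $0\le i\le\Delta$, the local sum $f^{(i)}=(\eta_1\eta_2,\dots,\eta_{2i-1}\eta_{2i},0,\dots,0)$ has bias $2^{-i}$.

**Lemma 4 (Main Lemma).** *Let $\varphi$ be a non-negative real matrix that is not block-rank-one. Suppose that its rows and columns are indexed by tuples over $D$, and view it as one constraint function. A polynomial-time algorithm maps every local sum $f$ of length $m$ to an instance $J_f$ of #CSP($\{\varphi\}$) such that:*

*(A) $Z_\varphi(J_f)=Q_m(\gamma(f))$ for a real polynomial $Q_m$ of degree at most $\Delta$ that is strictly increasing on $[-1,1]$. The degree is one if $\varphi$ is invariant under a 2-transitive permutation group on $D$.*

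*(B) For $0\le i\le\Delta$, the value $Z_{\varphi'}(J_{f^{(i)}})$ is computable in polynomial time from $1^m$ and any non-negative rational $\varphi'$ with the same support as $\varphi$.*

### B. Contribution II: Dichotomies for PP and C₌P

**Corollary 5.** *If $F$ is tame, then EXACT($F$) and, for real $F$, THRESHOLD($F$) are in P. Otherwise they are complete for $\mathrm{C_=P}$ and PP, respectively, under polynomial-time many-one reductions.*

In particular, for every finite set of relations, the question whether an instance has at least $t$ solutions is in P or PP-complete. We are not aware of an earlier classification of this kind, even on the Boolean domain.

Binary search recovers $g(x)$ from $P_n(g(x))$. Hence one call to any non-tame #CSP can replace the #P oracle in Toda's theorem [21].

### C. Contribution III: The Postprocessing That Is Needed

**Corollary 6.** *Let $F$ be non-tame. Suppose that $|D|\le3$, or that the functions in $F$ are invariant under a 2-transitive permutation group on $D$. Then every $g\in\mathrm{GapP}$ satisfies*
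$$g(x)=\frac{Z_F(I_x)-a_{|x|}}{b_{|x|}}$$
*for polynomial-time computable $I_x$, $a_{|x|}$, and $b_{|x|}\neq 0$.*

This covers every hard Boolean language and every hard Potts model. For them, the second call can be replaced by a number that depends only on the input length, up to a known scale factor.

On larger domains this can fail. Let $F_k$ consist of the relation $\{(a,b): a\vee b=1^k\}$ on $D=\{0,1\}^k$. It is not tame, and $Z_{F_k}(I)$ is the $k$-th power of the model count of a monotone 2-CNF.

**Theorem 7 (Optimality).**

1. *For $F_k$ and a suitable $g\in\mathrm{FP}$, every reduction with properties 1 and 3 of Theorem 3 has $\deg P_n\ge k=\log_2|D|$ for all large $n$.*
2. *Suppose that every $g\in\#\mathrm P$ satisfies $Z_{F_2}(I_x)=a_x+b_x\,g(x)$ for polynomial-time computable instances $I_x$ and rationals $a_x$ and $b_x\ne0$. Then NP = RP.*

### D. Structure of the Paper

Section II outlines the ideas and Section III fixes notation. Section IV proves the Main Lemma. Section V derives Theorem 3 and its corollaries, and Section VI proves Theorem 7. Related work and open questions follow in Sections VII and VIII. The appendices contain the remaining proofs.

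## II. Overview of Techniques

**Dividing by a gadget.** Attaching a gadget multiplies the weight of an assignment. We start from a *background* graph in which many copies of one gadget are attached to every tuple of vertices. Deleting a copy then divides the weight. The background is dense, but it sees only how many vertices have each color. Alternating products of copies give exact local interactions: a constant factor $\lambda$ if a prescribed pattern occurs, and the factor $1$ otherwise.

**Storing the input in a second eigenvalue.** We encode a bit by the order of two distinct colors on a pair of vertices. Flipping the bit preserves the color counts, so the background does not notice it. We arrange such bits in a ring whose $j$-th link is twisted when $f_j=1$. The ring contributes $(1+\lambda)^m\pm(1-\lambda)^m$. The first term does not depend on the input, and the sign of the second is the parity of the twists. If some pair has equal colors, the ring breaks and the twists have no effect.

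**Why a polynomial appears.** The construction needs a gadget with $\lambda\ne1$. Tensor products are an obstruction, and we prove that they are the only one. We factor the model and run the same ring in all factors. Each factor contributes an affine function of the bias, and there are at most $\log_2|D|$ nontrivial factors.

**From positive to complex weights.** We replace the weights by monomials in algebraically independent positive reals. The Main Lemma then becomes a polynomial identity, into which the original weights can be substituted.

## III. Preliminaries

We use the standard closure properties of GapP [15]. The classes PP and $\mathrm{C_=P}$ consist of the languages $\{x:g(x)\ge0\}$ and $\{x:g(x)=0\}$, respectively, for $g\in\mathrm{GapP}$. Elements of $\mathbb K$ are written in a fixed basis over $\mathbb Q$.

### A. Gadgets

A *gadget* is an instance with two disjoint non-empty lists of distinguished variables. Its *matrix* has rows and columns indexed by the assignments to these lists. Each entry is the total weight of all extensions of that assignment. Parallel copies of a gadget realize the entrywise powers $M^{\circ k}$, and copies in series realize matrix products.

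A matrix is *block-rank-one* if any two rows are proportional or have disjoint supports. Equivalently, its support is a union of rectangles that share no rows or columns, and it has rank one on each rectangle. The property is therefore invariant under transposition.

Let $\kappa$ be the number of roots of unity in $\mathbb K$. The $\kappa$-th powers in $\mathbb K^\times$ form a torsion-free group.

**Definition 8.** $F$ is *tame* if $M^{\circ\kappa}$ is block-rank-one for every gadget matrix $M$ over $F$.

**Lemma 9.** *If $F$ is tame, then $Z_F$ is computable in polynomial time.*

Appendix C derives this from the algorithm of Cai and Chen [7] and a result of Liu and Meng [19]. Our hardness proof uses neither.

### B. Local Sums

**Lemma 10.** *For every $g\in\mathrm{GapP}$, a polynomial-time algorithm maps $x$ to a local sum $f$ of length $m$ and an integer $e$ with $\gamma(f)=g(x)/2^e$. Both $m$ and $e$ depend only on $|x|$.*

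*Proof.* Write $g(x)$ as the number of inputs accepted by a circuit $C_0$ minus the number accepted by a circuit $C_1$, both with $p$ inputs. Put $C(0,y)=\neg C_0(y)$ and $C(1,y)=C_1(y)$. Then $\sum(-1)^{C}=2g(x)$. By padding, $p$ and the number $r$ of gates of $C$ depend only on $|x|$. All gates have fan-in at most two.

For each gate introduce variables $v,t$ and the term $t\cdot(v\oplus v')$. Here $v'$ is the gate function applied to the variables of the gate's predecessors. Add the variable of the output gate as one more term. Summing over the variables $t$ leaves only correct evaluations of $C$, each with multiplicity $2^r$. The bias is thus $g(x)/2^{p+r}$. Unused variables and zero terms do not change it. ∎

## IV. Ingredients of the Main Lemma

### A. Spin Systems and Their Factors

Graphs may have parallel edges, but no loops or isolated vertices. Products and quotients of vectors are taken entrywise, and $\mathbf e_c$ denotes a unit vector.

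**Definition 11 (System).** A *system* $S$ consists of

- a finite non-empty set $C$ of colors,
- a symmetric positive definite matrix $A\in\mathbb R_{>0}^{C\times C}$ with unit diagonal, and
- a vector $w_d\in\mathbb R_{>0}^C$ for every $d\ge1$.

For a graph $G$, let
$$Z_S(G)=\sum_{\sigma:V(G)\to C}\ \prod_{v}w_{\deg v}(\sigma(v))\prod_{uv\in E(G)}A(\sigma(u),\sigma(v)).$$

The *product* of two systems has the color set $C\times C'$, the matrix $A\otimes A'$, and the weights $w_d\otimes w'_d$. Its partition function is $Z_SZ_{S'}$.

**Lemma 12.** *Let $\varphi$ be as in the Main Lemma. There are a gadget over $\{\varphi\}$ with one row variable and one column variable, and systems $S_1,\dots,S_k$, with the following properties.*

1. *Replacing each edge of a connected graph $G$ by the gadget gives an instance $J$ with $Z_\varphi(J)=\sum_iZ_{S_i}(G)$.*
2. *Each $S_i$ has at most $|D|$ colors, and some $S_i$ has at least two.*
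3. *If $\varphi$ is replaced by any non-negative $\varphi'$ with the same support, the gadget matrix is symmetric. It is positive on some disjoint diagonal blocks and zero elsewhere.*
4. *If $\varphi$ is invariant under a 2-transitive group, then $k=1$ and all off-diagonal entries of the matrix of $S_1$ are equal.*

The proof is in Appendix A.

**Definition 13 (Messages).** The *messages* of a system form the smallest set of vectors that

- contains every column $A\mathbf e_c$, and
- contains $A(w_d\,\mu_1\cdots\mu_{d-1})$ whenever $d\ge1$ and $\mu_1,\dots,\mu_{d-1}$ are messages.

The system is *full* if no non-zero homogeneous polynomial vanishes on all its messages.

Every message is realized by a tree whose root has degree one and in which some leaves, the *pins*, have prescribed colors. The entry at $c$ is the total weight of the tree when the root has color $c$. The root and the pins carry no vertex weight.

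**Lemma 14 (Factorization).** *Up to renaming colors, every system is a product of full systems.*

This is the main structural step, and it is proved in Appendix B. We use fullness only through the next lemma.

**Lemma 15.** *Let $S$ be full, and let $(c_i^0,c_i^1)$, for $1\le i\le K$, be pairs of distinct colors. There is a message $\mu$ such that the function*
$$h(c_1,\dots,c_K)=\sum_{y\in C}w_{K+1}(y)\,\mu(y)\prod_{i=1}^KA(c_i,y)$$
*satisfies*
$$\prod_{s\in\{0,1\}^K}h(c_1^{s_1},\dots,c_K^{s_K})^{(-1)^{|s|}}\ne1 .$$

*Proof.* Let $v_s$ be the product of the columns $A\mathbf e_{c_i^{s_i}}$. The value of $h$ belonging to $s$ is a linear form in $\mu$ with coefficient vector $w_{K+1}v_s$.

Suppose the claim fails. Then the product of the forms with even $|s|$ equals the product of those with odd $|s|$ on all messages. By fullness, they are equal as polynomials. By unique factorization, every $v_s$ is proportional to some $v_{s'}$ with $s'\ne s$.

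The columns of $A$ are pairwise non-proportional. So some linear functional $\vartheta$ vanishes on constant vectors and takes distinct values on the entrywise logarithms of the columns. The function $s\mapsto\vartheta(\log v_s)$ has a unique maximizer. That $v_s$ is proportional to no other, a contradiction. ∎

### B. The Ring

Fix $q\ge2$ and a local sum $f$ of length $m$. For $j\in\{1,\dots,m\}$, *site* $j$ consists of two pairs of vertices, $(y_j,y'_j)$ and $(z_j,z'_j)$. Site indices are cyclic.

Let $\tau$ color these $4m$ *main vertices* with colors from $[q]$. A site is *tied* if one of its pairs is monochromatic. Let $\eta_j$ be the truth value of $\tau(y_j)<\tau(y'_j)$, and let $\zeta_j$ be that of $\tau(z_j)<\tau(z'_j)$. Define
$$E_j(\tau)=\begin{cases}0&\text{if site $j$ or site $j+1$ is tied,}\\ \zeta_j\oplus\zeta_{j+1}\oplus f_j(\eta)&\text{otherwise.}\end{cases}$$
Each $E_j$ depends on at most 16 vertices.

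**Lemma 16 (Ring).** *Let $\lambda>0$. Let $W$ be a positive function of $\tau$ that is invariant under swapping the two colors of any pair. Then*
$$\sum_\tau W(\tau)\,\lambda^{E_1(\tau)+\dots+E_m(\tau)}=a+b\,\gamma(f),$$
*where $a$ and $b\ge0$ do not depend on $f$. If $\lambda\ne1$, then $b>0$.*

*Proof.* Split the sum into orbits under the swaps. Both $W$ and the set of tied sites are constant on an orbit.

Suppose that some site is tied, and fix the colors of all $y$-pairs. The links $\{j,j+1\}$ between untied sites form disjoint paths. Walking along each path, we can complement suitable bits $\zeta_j$ so that every $f_j(\eta)$ on the path becomes $0$. This substitution permutes the orbit, so the orbit's contribution does not depend on $f$.

If no site is tied, the orbit is parametrized by $(\eta,\zeta)$. For fixed $\eta$, the sum over $\zeta$ is the trace of a product of $m$ matrices. The $j$-th matrix is $\left(\begin{smallmatrix}1&\lambda\\\lambda&1\end{smallmatrix}\right)$ if $f_j(\eta)=0$, and $\left(\begin{smallmatrix}\lambda&1\\1&\lambda\end{smallmatrix}\right)$ otherwise. Both have the eigenvalue $1+\lambda$ on $(1,1)$. On $(1,-1)$ they have the eigenvalues $1-\lambda$ and $\lambda-1$, respectively. Summing over $\eta$, the orbit contributes
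$$W\cdot2^m\big((1+\lambda)^m+(1-\lambda)^m\gamma(f)\big).$$
Such orbits exist because $q\geq2$, and $(1-\lambda)^m\ge0$ because $m$ is even. ∎

### C. Realizing the Ring by a Graph

**Example 17.** Consider the Ising model with two colors, off-diagonal entry $1/2$, and unit vertex weights. A path of length two has $h(1,1)=h(2,2)=5/4$ and $h(1,2)=h(2,1)=1$. The ratio
$$\frac{h(c_1,c_2)\,h(c'_1,c'_2)}{h(c_1,c'_2)\,h(c'_1,c_2)}$$
is $1$ if $c_1=c_1'$ or $c_2=c_2'$. Otherwise it is $25/16$ or $16/25$, depending on whether the two pairs have the same order. Exchanging numerator and denominator reverses the coupling, although the model is ferromagnetic.

**Lemma 18.** *Let $S^*$ be a full system with color set $[q]$, where $q\ge2$. A polynomial-time algorithm maps local sums $f$ to connected graphs $G_f$ with the following property. For every system $S$ with at most $q$ colors,*
$$Z_S(G_f)=a+b\,\gamma(f),$$
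*where $a$ and $b\ge0$ depend only on $S$ and $m$. Moreover, $b>0$ for $S=S^*$, and $b=0$ if $S$ has fewer than $q$ colors.*

*Proof.* **The tree.** Put $K=17\binom q2$. Apply Lemma 15 to $S^*$ and the list of all pairs $(c,c')$ with $c<c'$, repeated 17 times. This gives a message $\mu$. Let $H$ be a tree realizing $\mu$, with $K$ new leaves, the *probes*, attached to its root.

Let $V$ consist of the main vertices and $q$ *reference vertices* $r_1,\dots,r_q$. For $\mathbf v\in V^K$, let $H[\mathbf v]$ be a copy of $H$ in which the $i$-th probe is identified with $v_i$ and every pin of color $c$ is identified with $r_c$.

Consider a coloring $\sigma$ of $V$ in a system $S$, and put $\rho(c)=\sigma(r_c)$. Summing over the inner vertices of $H[\mathbf v]$ gives a positive factor $h_\rho(\sigma(\mathbf v))$. For $S=S^*$ and $\rho=\mathrm{id}$, the function $h_\rho$ is the function $h$ of Lemma 15.

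**The background.** Take $L=mq^{16}2^K$ copies of $H[\mathbf v]$ for every $\mathbf v\in V^K$. All main vertices have the same degree in this graph. The weight of $\sigma$ is
$$W(\sigma)=\prod_{v\in V}w_{\deg v}(\sigma(v))\prod_{\mathbf v\in V^K}h_\rho(\sigma(\mathbf v))^L. \tag{1}$$
It depends only on $\rho$ and on the number of main vertices of each color.

**Moves.** A *move* is given by $K$ pairs $(v_i^0,v_i^1)$ of vertices in $V$. For $s\in\{0,1\}^K$, write $\mathbf v^s=(v_1^{s_1},\dots,v_K^{s_K})$. The move adds a copy of $H[\mathbf v^s]$ for each even $|s|$ and deletes one for each odd $|s|$.

Since $K\ge2$, half of the vectors $s$ with a given value of $s_i$ are even. Hence a move preserves the degree of every vertex in $V$. It multiplies the weight of $\sigma$ by
$$\prod_s h_\rho(\sigma(\mathbf v^s))^{(-1)^{|s|}}. \tag{2}$$
If one of the $K$ pairs is monochromatic, the factors cancel in pairs and (2) equals $1$.

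**Tests.** A *test* is given by main vertices $u_1,\dots,u_{16}$ and colors $c_1,\dots,c_{16}\in[q]$. Repetitions are allowed. Form 17 lists of length $q$. List $0$ is $(r_1,\dots,r_q)$. List $i$ is list $0$ with $r_{c_i}$ replaced by $u_i$. From each list take the pairs of entries in positions $c<c'$, in the order used above. The test is the move given by these $K$ pairs.

Suppose that $S$ has at most $q$ colors. The factor (2) is $1$ unless every list receives $q$ distinct colors. This happens exactly when $\rho$ is a bijection and $\sigma(u_i)=\rho(c_i)$ for all $i$. In that case every list is colored like list $0$. So (2) is a number $\lambda_\rho>0$ that is the same for all tests. By the choice of $\mu$, we have $\lambda_{\mathrm{id}}\ne1$ in $S^*$.

**The graph.** For each $j$, list the vertices of sites $j$ and $j+1$ and the $y$-pairs on which $f_j$ depends. Pad the list to length 16 with repetitions. For every coloring of these vertices from $[q]$ with $E_j=1$, apply the corresponding test. Let $G_f$ be the resulting graph.

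There are at most $mq^{16}$ moves, and each deletes $2^{K-1}$ copies. So at least one copy of every $H[\mathbf v]$ remains. Thus $G_f$ is well defined, connected, and computable in polynomial time.

A coloring $\sigma$ for which $\rho$ is not injective has weight $W(\sigma)$, whatever $f$ is. If $\rho$ is a bijection, write $\sigma=\rho\circ\tau$ on the main vertices. Then the weight is
$$W(\sigma)\,\lambda_\rho^{E_1(\tau)+\dots+E_m(\tau)}.$$
Apply Lemma 16 for each bijection $\rho$ and add the results. If $S$ has fewer than $q$ colors, no bijection exists, so $b=0$. ∎

### D. Proof of the Main Lemma

Take the gadget and the systems $S_i$ from Lemma 12. Write each $S_i$ as a product of full systems $S_{i1},S_{i2},\dots$ by Lemma 14. Let $S^*$ be a factor with the largest number $q$ of colors; then $q\ge2$. Let $J_f$ be the graph $G_f$ of Lemma 18 with every edge replaced by the gadget. The construction depends on $\varphi$ only through finitely many fixed objects.

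*(A)* We have $Z_\varphi(J_f)=Q_m(\gamma(f))$ for
$$Q_m(\gamma)=\sum_i\prod_j(a_{ij}+b_{ij}\gamma).$$
Constant terms $f_j$ realize the biases $1$ and $-1$, and the partition function of a system is positive. So every affine factor is positive on $[-1,1]$. All factors are non-decreasing, and the one belonging to $S^*$ is strictly increasing. Hence $Q_m$ is strictly increasing on $[-1,1]$.

Only factors with exactly $q$ colors can have $b_{ij}>0$. Each $S_i$ has at most $\log_q|D|$ of them, so $\deg Q_m\le\Delta$.

In the 2-transitive case, all off-diagonal entries of the matrix of $S_1$ are equal. A product of two systems with at least two colors each has off-diagonal entries $\alpha,\beta,\alpha\beta$ with $0<\alpha,\beta<1$, and these are not all equal. So only one factor is nontrivial, and $\deg Q_m=1$.

*(B)* By Lemma 12(3), $Z_{\varphi'}(J_f)$ is a sum over blocks of partition functions of $G_f$. Each block has a positive symmetric matrix and unit vertex weights. Formulas (1) and (2) apply to these matrices as well.

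For $f=f^{(i)}$, the tests belonging to $E_j$ involve only the reference vertices, the first $2\Delta$ sites, and sites $j$ and $j+1$. Enumerate the colors of the reference vertices and of the first $2\Delta$ sites. Then sum the product of the factors (2) by dynamic programming along the ring, storing the colors of the current site and the color counts so far. Finally, multiply by (1), which is determined by this information. There are polynomially many states, and all numbers have polynomial bit length. ∎

## V. One Call Captures GapP

*Proof of Theorem 3.* The tame case is Lemma 9. Otherwise, let $M$ be a gadget matrix such that $M^{\circ\kappa}$ is not block-rank-one.

**Formal weights.** The non-zero entries of $M^{\circ\kappa}$ generate a finitely generated torsion-free subgroup of $\mathbb K^\times$. Choose a basis $\xi=(\xi_1,\dots,\xi_r)$ of this group. Replacing $\xi$ by indeterminates $X=(X_1,\dots,X_r)$ gives a matrix $\varphi_X$ whose entries are zero or Laurent monomials, with $\varphi_\xi=M^{\circ\kappa}$.

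Fix algebraically independent positive reals $\theta=(\theta_1,\dots,\theta_r)$. Being block-rank-one depends only on the zero pattern and on equalities between products of entries. So $\varphi_\theta$ is not block-rank-one. Apply the Main Lemma to $\varphi_\theta$, and put
$$Y_f(X)=Z_{\varphi_X}(J_f).$$
This is a Laurent polynomial with integer coefficients and polynomially bounded exponents. Since $r$ is constant, it has polynomially many terms.

Let $\ell_0,\dots,\ell_\Delta$ be the Lagrange basis for the nodes $2^0,2^{-1},\dots,2^{-\Delta}$. By (A), the equation
$$Y_f(X)=\sum_{i=0}^\Delta\ell_i(\gamma(f))\,Y_{f^{(i)}}(X) \tag{3}$$
holds at $X=\theta$. Its coefficients are rational, so it holds identically. By (B) and interpolation on a grid of positive integers, the polynomials $Y_{f^{(i)}}$ are computable in polynomial time from $1^m$.

**Substituting back.** The difference $Y_{f^{(0)}}-Y_{f^{(1)}}$ is non-zero, because $Q_m$ is strictly increasing. Say that it has $N$ terms. Its monomials take distinct non-zero values at $\xi$. By the Vandermonde determinant, it is non-zero at $\xi^k=(\xi_1^k,\dots,\xi_r^k)$ for some $k\in\{1,\dots,N\}$. We find the least such $k$ by trying all values.

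Replace every constraint of $J_f$ by $\kappa k$ parallel copies of the gadget for $M$. By (3), the resulting instance $I_f$ of #CSP($F$) satisfies
$$Z_F(I_f)=Y_f(\xi^k)=R_m(\gamma(f)),\qquad\text{where}\quad R_m=\sum_iY_{f^{(i)}}(\xi^k)\,\ell_i .$$
The polynomial $R_m\in\mathbb K[t]$ is computable in polynomial time. It is non-constant by the choice of $k$. Moreover, $\deg R_m\le\deg Q_m$, because a coefficient that vanishes at $\theta$ vanishes identically.

**Making it monotone.** Let $B_n=2^{p(n)}$ bound $|g(x)|$ for $|x|=n$, where $p$ is a polynomial. Apply Lemma 10 to the GapP function
$$g'(x,j,\varepsilon)=3jB_{|x|}+\varepsilon\,g(x),\qquad 0\le j<\Delta,\quad\varepsilon=\pm1,$$
with $(j,\varepsilon)$ encoded in a fixed number of bits. The resulting $m$ and $e$ depend only on $n$.

The real or the imaginary part of $t\mapsto R_m(t/2^e)$ is non-constant. Its derivative has at most $\Delta-1$ real zeros. So the derivative has no zero on one of the $\Delta$ disjoint intervals $[(3j-1)B_n,(3j+1)B_n]$. Sturm sequences over a fixed real number field find such a $j$ in polynomial time. Let $\varepsilon$ be the sign of the derivative on this interval.

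Let $I_x=I_f$, where $f$ is the local sum for $(x,j,\varepsilon)$, and put
$$P_n(t)=R_m\big((3jB_n+\varepsilon t)/2^e\big).$$
All three properties hold. ∎

*Proof of Corollary 5.* The tame case follows from Lemma 9. Otherwise, $g(x)=0$ if and only if $Z_F(I_x)=P_n(0)$. For real $F$ the polynomial $P_n$ is real, so $g(x)\ge0$ if and only if $Z_F(I_x)\ge P_n(0)$. This proves hardness.

For membership, clear denominators so that a positive integer multiple $\alpha$ of $Z_F(I)-t$ is a sum of polynomial-time computable algebraic integers. The coordinates of $\alpha$ in an integral basis are then GapP functions. We have $\alpha=0$ if and only if the sum of their squares is zero.

If $\alpha\ne0$, its norm is a non-zero integer and its conjugates are at most exponentially large. So $|\alpha|\ge2^{-\mathrm{poly}}$. For real $F$, we can therefore decide $\alpha\geq0$ after replacing the basis elements by dyadic approximations of polynomial length. This compares one GapP function with a computable number. ∎

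*Proof of Corollary 6.* If $|D|\le3$, then $\Delta=1$. If $F$ is invariant under a 2-transitive group, then so are $M$ and $\varphi_\theta$, and $\deg Q_m=1$ by (A). In both cases $P_n$ has degree one. ∎

## VI. The Degree Is Optimal

*Proof of Theorem 7.* (1) Let $g(x)$ be the integer with binary expansion $x$, and put $N=2^n-1$. For $j=0,\dots,N$ we have $P_n(j)=z_j^k$ with $z_j\in\mathbb N$. The coefficients of $P_n$ have polynomial bit length.

Suppose that $1\le\deg P_n<k$. The real parts of the roots of $P_n$ miss an open subinterval of $[0,N]$ of length $N/k$. Let $J$ be its middle third. On the vertical strip over the subinterval, $P_n$ has a holomorphic $k$-th root $\psi$ that is positive on $J$. Thus $\psi(j)=z_j$ for all integers $j\in J$.

On discs of radius $R=N/(6k)$ around points of $J$, we have $|\psi|\le2^r$ for some integer $r=n^{O(1)}$. For large $n$, Cauchy's estimate gives
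$$|\psi^{(r)}|\le(2r/R)^r<1\quad\text{on }J.$$
The $r$-th finite differences of $(z_j)_{j\in J}$ are integers, and by the mean value theorem they are values of $\psi^{(r)}$. So they vanish, and $z_j$ agrees on $J$ with a polynomial of degree less than $r$. Since $J$ contains more than $kr$ integers, $P_n$ is the $k$-th power of this polynomial. This contradicts $1\le\deg P_n<k$.

(2) Given a formula and four distinct partial assignments $p_0,\dots,p_3$ to its first $\ell$ variables, let
$$g=\sum_{i=0}^3 i\cdot(\text{number of models extending }p_i).$$
This function is in #P. Suppose that the formula has a unique model and that this model extends $p_i$. Then $g=i$, so $a+ib$ is a square for the rationals $a,b$ computed by the reduction.

By the theorem of Fermat and Euler, no four distinct rational squares form an arithmetic progression [13]. So one of $a,\ a+b,\ a+2b,\ a+3b$ is not a square, and the corresponding candidate can be discarded.

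Extending the candidates one variable at a time, we can therefore maintain at most three of them without losing the model. This finds unique models in polynomial time. NP = RP follows from the theorem of Valiant and Vazirani [23]. ∎

## VII. Related Work

Curticapean [11] wrote weighted perfect matching counts as a difference of two unweighted ones. He deduced that comparing the counts of two graphs is $\mathrm{C_=P}$-complete. The reductions of Bannach et al. [2], [3] give such differences for #2SAT. They have linear size, and those in [2] preserve treewidth, whereas ours do neither.

One-call reductions with modular postprocessing are known for the permanent [24] and for #2SAT [17]. They do not preserve order. Chan and Pak [10] show that many equality problems for counts lie outside the polynomial hierarchy unless it collapses. Akmal and Williams [1] show that threshold problems for $k$-CNFs become easy if the threshold is a fixed fraction of all assignments. In our setting the threshold is part of the input.

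Several of our tools have precursors:

- Hiding a signed computation behind a known dominant eigenvalue goes back to Turakainen [22]. Twisted cycles are familiar from Cai, Fürer, and Immerman [8].
- The block-rank-one criterion is due to Bulatov and Grohe [6]. The formal weights of Section V adapt the purification used by Cai and Chen [7].
- The first step of Appendix A is essentially the equivalence of balance and weak balance proved by Lin and Wang [18].
- Liu and Meng [20] and Cai and Tang [9] use logarithms of gadget matrices to find product structure in planar homomorphism problems. Lemma 14 is similar in spirit. The "steps" in its proof are analogues of Demazure's roots of a toric variety [12].
- The pruning in Theorem 7(2) is standard for membership comparable sets [4].

## VIII. Discussion and Outlook

Every hard counting CSP captures GapP with one call, and all that remains afterwards is to invert a polynomial of constant degree. Three questions are left open.

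First, our graphs have large degrees, because the symmetry of the background is what makes its contribution computable. Is the threshold problem for the ferromagnetic Ising model PP-complete on graphs of bounded degree? The same obstacle arises for Holant problems, in which each variable occurs twice.

Second, Corollary 6 gives sufficient conditions for degree one, and Theorem 7 gives an obstruction. We do not know the least possible degree for every language.

Third, our reductions run in polynomial time and use a scale factor. The closures studied in [2] use logarithmic space and no scale factor. It would be interesting to determine for which languages these stricter reductions exist.

## Appendix A. From a Constraint Function to Systems

*Proof of Lemma 12.* **Two variables suffice.** We claim that some $D\times D$ gadget matrix over $\{\varphi\}$ is not block-rank-one. Suppose otherwise. We show by induction on the number of column variables that every gadget matrix $M$ is block-rank-one. This is false for $\varphi$ itself.

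If there is one column variable, then $M^{\mathsf T}M$ is a $D\times D$ gadget matrix and hence block-rank-one. By the equality case of the Cauchy–Schwarz inequality, any two columns of $M$ are proportional or have disjoint supports.

Otherwise, write a column index as $(\mathbf v,y)$ with $y\in D$. Let $\mathbf u,\mathbf u'$ be rows whose supports meet. By induction, the gadget matrices
$$M_1(\mathbf u;\mathbf v)=\sum_yM(\mathbf u;\mathbf v,y),\qquad M_2(\mathbf u,\mathbf u';\mathbf v)=\sum_yM(\mathbf u;\mathbf v,y)\,M(\mathbf u';\mathbf v,y)$$
are block-rank-one. The rows $(\mathbf u,\mathbf u)$, $(\mathbf u,\mathbf u')$, and $(\mathbf u',\mathbf u')$ of $M_2$ have a common positive position, so they have the same support. Hence, for each $\mathbf v$, the vectors $M(\mathbf u;\mathbf v,\cdot)$ and $M(\mathbf u';\mathbf v,\cdot)$ are both zero or their supports meet.

In the latter case they are proportional, by the base case with $\mathbf v$ moved to the row index. The factor is $M_1(\mathbf u;\mathbf v)/M_1(\mathbf u';\mathbf v)$. It does not depend on $\mathbf v$, because $M_1$ is block-rank-one. So the rows $\mathbf u$ and $\mathbf u'$ of $M$ are proportional, and the claim follows.

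**Positive blocks.** Let $M$ be a $D\times D$ gadget matrix that is not block-rank-one, and put $N=(MM^{\mathsf T})^{|D|}$. The support graph of $MM^{\mathsf T}$ has a loop at every non-zero row. So $N$ is positive on the connected components of this graph, which we call blocks, and zero elsewhere.

The matrix $N$ is positive semidefinite. Each of its blocks has the same rank as the corresponding block of $MM^{\mathsf T}$. Some block has rank at least two, because two rows of $M$ overlap without being proportional.

**Merging proportional rows.** Within a block, put
$$R(a,b)=\frac{N(a,b)^2}{N(a,a)\,N(b,b)}\in(0,1].$$
This is the squared cosine between the Gram vectors of $a$ and $b$. So $R(a,b)=1$ defines an equivalence relation, and $R$ depends only on the classes. A block of rank at least two has at least two classes.

Choose $p$ so large that, in every block, the matrix $R^{\circ p}$ on the classes is strictly diagonally dominant, and hence positive definite. Each block defines a system whose colors are the classes, with
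$$A=R^{\circ p},\qquad w_d(c)=\sum_{a\in c}N(a,a)^{pd}.$$
Our gadget is the one realizing $N^{\circ2p}$.

An assignment of non-zero weight to a connected graph stays within one block. There we have $N(a,b)^{2p}=R(a,b)^p\,N(a,a)^p\,N(b,b)^p$. This proves (1) and (2). The argument for symmetry and for the block structure applies to every non-negative $\varphi'$, which proves (3).

Under a 2-transitive group, $N$ has a constant diagonal and constant off-diagonal entries. Since some block has rank at least two, there is a single block and all classes are singletons. This proves (4). ∎

## Appendix B. Proof of the Factorization Lemma

*Proof of Lemma 14.* By induction on $|C|$, it suffices to write a system that is not full as a product of systems with fewer colors. Such a system has $|C|\ge2$.

**Step 1: The closure of the messages.** Let $X\subseteq\mathbb R^C$ be the common zero set of the homogeneous polynomials that vanish on all messages. It is closed under scaling. It is also closed under each multilinear map
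$$(\mu_1,\dots,\mu_{d-1})\mapsto A(w_d\,\mu_1\cdots\mu_{d-1}),$$
as one sees by passing from messages to $X$ in one argument at a time.

The matrix $\Phi=A\operatorname{diag}(w_2)$ is conjugate, by a positive diagonal matrix, to a symmetric positive definite matrix. So it has a real logarithm and real powers $\Phi^t$.

Let $u\in X$, and let $p$ be one of the polynomials defining $X$. Then $p(\Phi^tu)$ is a linear combination of functions $\beta^t$ with distinct $\beta>0$. It vanishes for all $t\in\mathbb N$, and hence identically. Thus $\Phi^tX\subseteq X$ for all real $t$. Applying $\Phi^{-1}$ gives
$$\mathbf e_c\in X\qquad\text{and}\qquad(w_d/w_2)\,\mu_1\cdots\mu_{d-1}\in X\quad\text{for all }\mu_i\in X. \tag{4}$$

**Step 2: A torus.** Put $s=w_3/w_2$ and $Y=sX$. By (4) with $d=3$, the set $Y$ is closed under products. Its positive vectors form a semigroup $Y_+$, which contains $s\mu$ for every message $\mu$. Define
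$$\Lambda=\Big\{\nu\in\mathbb Z^C:\ \prod_cu(c)^{\nu(c)}=1\text{ for all }u\in Y_+\Big\},\qquad\mathfrak t=\Lambda^\perp\subseteq\mathbb R^C.$$

We claim that $Y_+=\exp(\mathfrak t)$. The inclusion $\subseteq$ is clear. For the converse, take a polynomial that vanishes on $Y$, and group its monomials by their exponents modulo $\Lambda$. Different groups give different characters of $Y_+$. Distinct characters of a semigroup are linearly independent, so the coefficients in each group sum to zero. The polynomial therefore vanishes on $\exp(\mathfrak t)$. As $Y$ is a zero set of polynomials, the claim follows.

Since the system is not full, $X$ contains no open set. Hence $\mathfrak t\ne\mathbb R^C$.

The set $Y_+$ is closed under positive scaling, so every $\nu\in\Lambda$ has coordinate sum zero. The associated binomial $u^{\nu^+}-u^{\nu^-}$ is thus homogeneous. It vanishes on all vectors $s\mu$ with $\mu$ a message, and hence on $Y$. By (4), it vanishes at every $\mathbf e_c$.

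Regard a color $c$ as the linear functional $\tau\mapsto\tau(c)$ on $\mathfrak t$. Every integer vector orthogonal to $\mathfrak t$ lies in $\Lambda$. The binomials $u(a)-u(c)$ and $u(a)u(b)-u(c)^2$ do not vanish at $\mathbf e_c$ when $a,b\ne c$. Therefore distinct colors give distinct functionals, and *$C\subseteq\mathfrak t^*$ contains no three-term arithmetic progression.*

**Step 3: The logarithm.** Let $\Psi=\operatorname{diag}(s)\,\Phi\operatorname{diag}(s)^{-1}$ and $\mathcal L=\log\Psi$. Then $\Psi^tY\subseteq Y$ for all $t$. For $\tau\in\mathfrak t$ and small $t$, the vector $\Psi^te^\tau$ is positive, so its entrywise logarithm lies in $\mathfrak t$. Differentiating at $t=0$ shows that $\mathfrak t$ contains the vector
$$c\ \mapsto\ \sum_{c'}\mathcal L(c,c')\,e^{(c'-c)(\tau)}.$$
The functions $\tau\mapsto e^{\alpha(\tau)}$, for distinct $\alpha\in\mathfrak t^*$, are linearly independent. Hence $\mathfrak t$ contains, for each $\alpha$, the vector
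$$\ell_\alpha(c)=\begin{cases}\mathcal L(c,c+\alpha)&\text{if }c+\alpha\in C,\\0&\text{otherwise.}\end{cases}$$

For $\alpha\ne0$, let $U_\alpha=\{c\in C:c+\alpha\in C\}$. Then $U_{-\alpha}=U_\alpha+\alpha$, and this set is disjoint from $U_\alpha$ by Step 2. For $c\in U_\alpha$ we thus have $\ell_\alpha(c+\alpha)=0$, and so $\ell_\alpha(c)=-\alpha(\ell_\alpha)$. This value does not depend on $c$. Hence $\ell_\alpha$ is a multiple of the indicator vector $\mathbf 1_{U_\alpha}$.

Call $\alpha\ne0$ a *step* if $\ell_\alpha\ne0$. For a step $\alpha$ we have $\mathbf 1_{U_\alpha}\in\mathfrak t$. The matrix $\mathcal L$ is diagonally conjugate to a symmetric matrix, so $-\alpha$ is a step as well. All entries of $\Psi=e^{\mathcal L}$ are positive, so any two colors are joined by a sequence of steps within $C$.

**Step 4: Coordinates.** Let $\mathcal U$ be the family of sets $U_\alpha$ for steps $\alpha$. For $U\in\mathcal U$ and a step $\beta$,
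$$\beta(\mathbf 1_U)=\mathbf 1_U(c+\beta)-\mathbf 1_U(c)\qquad\text{for every }c\in U_\beta.$$
We claim that this number is $-1$ if and only if $U=U_\beta$.

The "if" direction is clear. Conversely, let $U=U_\alpha$ and $\beta(\mathbf 1_U)=-1$. Then $U_\beta\subseteq U_\alpha$. For $c\in U_\beta$, the color $c+\alpha$ lies outside $U_\alpha$, and hence outside $U_\beta$. So $\alpha(\mathbf 1_{U_\beta})=-1$, which gives $U_\alpha\subseteq U_\beta$.

Applying the claim to $\beta$ and $-\beta$ yields the following.

$(*)$ *The step $\beta$ takes a color out of $U_\beta$ and into $U_{-\beta}$. It changes membership in no other set of $\mathcal U$.*

Form a graph on $\mathcal U$ by joining $U_\beta$ and $U_{-\beta}$ for every step $\beta$. Let $\mathcal U_1,\dots,\mathcal U_r$ be its connected components. Each has at least two members. We show that each component partitions $C$.

By $(*)$ and connectivity of $C$, all colors lie in the same number of members of $\mathcal U_i$, and this number is positive. Suppose that some color $c$ lies in two members $U\ne U'$ of $\mathcal U_i$. Choose $c,U,U'$ so that the distance between $U$ and $U'$ is minimal. Write $U=U_\beta$, where $U_{-\beta}$ is next on a shortest path to $U'$. Since $U_\beta$ and $U_{-\beta}$ are disjoint, $U_{-\beta}\neq U'$. By $(*)$, the color $c+\beta$ lies in $U_{-\beta}\cap U'$. This contradicts minimality.

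So each color $c$ has coordinates $(c_1,\dots,c_r)\in\mathcal U_1\times\dots\times\mathcal U_r$. A step $\beta$ with $U_\beta\in\mathcal U_i$ can be taken exactly when $c_i=U_\beta$. It changes $c_i$ to $U_{-\beta}$ and leaves the other coordinates unchanged. Hence all coordinate vectors occur.

Suppose that $c$ and $c'$ have the same coordinates. Then a sequence of steps from $c$ to $c'$ can be repeated indefinitely. So $c+k(c'-c)\in C$ for all $k\in\mathbb N$, which forces $c=c'$. We may therefore identify $C$ with $\mathcal U_1\times\dots\times\mathcal U_r$.

If $r=1$, then the members of $\mathcal U$ are all the singletons, and $\mathfrak t=\mathbb R^C$. This was excluded, so $r\ge2$.

**Step 5: The system splits.** The change of any $\tau\in\mathfrak t$ along a step does not depend on the other coordinates. So $\tau$ is a sum of functions of single coordinates. This applies in particular to $\ell_0$, the diagonal of $\mathcal L$.

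The non-zero off-diagonal entries of $\mathcal L$ belong to steps, and their value depends only on the step. Hence
$$\mathcal L=\sum_iI\otimes\dots\otimes\mathcal L_i\otimes\dots\otimes I\qquad\text{and}\qquad\Psi=\bigotimes_ie^{\mathcal L_i}$$
for suitable matrices $\mathcal L_i$.

Say that a positive vector or matrix *splits* if it is a tensor product of positive factors over the $r$ coordinates. The matrix $\Psi$ splits, since we may take absolute values in its factors. Every vector in $Y_+=\exp(\mathfrak t)$ splits as well. From
$$\Psi(c,c')=s(c)\,A(c,c')\,w_2(c')/s(c')$$
we deduce the following in turn.

- The vector $w_2$ splits, because it is the diagonal of $\Psi$.
- The matrix $A$ splits, because $A(c,c')^2=\Psi(c,c')\Psi(c',c)/(w_2(c)w_2(c'))$.
- The vector $s$ splits, by fixing $c'$.
- Every $w_d$ splits. Indeed, the all-ones vector is in $Y$, so $1/s\in X$. Then (4) gives $s^{2-d}\,w_d/w_2\in Y_+$.

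Finally, fix a color $o$. Let $A_i$ be the principal submatrix of $A$ on the colors that agree with $o$ outside coordinate $i$. It is positive definite and has unit diagonal. Since $A$ splits and $A(o,o)=1$, we have $A=\bigotimes_iA_i$. Together with the factors of the vectors $w_d$, the matrices $A_i$ define $r\ge2$ systems with fewer colors whose product is the given system. ∎

## Appendix C. The Tractable Side

*Proof of Lemma 9.* Cai and Chen [7] give a polynomial-time algorithm for #CSP($F$) under three conditions, called Block Orthogonality, Type Partition, and Mal'tsev. Liu and Meng [19] prove that the first condition implies the other two. So it suffices to verify Block Orthogonality.

This condition concerns gadget matrices $G$ with one column variable. One first *purifies* $G$: each non-zero entry is written as a root of unity times a monomial in multiplicatively independent generators, and the generators are replaced by distinct primes. The result must be block-orthogonal [7, Definition 1]. Two purified entries have the same modulus exactly when the original entries differ by a root of unity. The condition therefore reads as follows.

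1. The matrix $G^{\circ\kappa}$ is block-rank-one.
2. Suppose that two non-zero rows satisfy $G(\mathbf b,i)=c\,\omega_i\,G(\mathbf a,i)$ with $c\neq0$ and roots of unity $\omega_i\in\mathbb K$. Let $i$ range over their common support, and put $z_i=G(\mathbf a,i)^\kappa$. Then all $\omega_i$ are equal, or $\sum_{i:z_i=z}\omega_i=0$ for every $z$.

Property 1 is part of tameness. For property 2, consider the gadget matrices
$$N_r(\mathbf u,\mathbf u')=\sum_{y\in D}G(\mathbf u,y)\,G(\mathbf u',y)^{r\kappa-1},\qquad r\ge1.$$
Put $S_r=\sum_iz_i^r$, $T_r=\sum_i\omega_iz_i^r$, and $T'_r=\sum_i\bar\omega_iz_i^r$. The submatrix of $N_r$ on $\{\mathbf a,\mathbf b\}$ is
$$\begin{pmatrix}S_r&c^{r\kappa-1}T'_r\\c\,T_r&c^{r\kappa}S_r\end{pmatrix}.$$
By tameness, either one of its entries is zero, or $S_r^{2\kappa}=(T_rT'_r)^\kappa$.

The $z_i$ generate a torsion-free abelian group, so its complex group ring is an integral domain. In this ring let
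$$S=\sum_i[z_i],\qquad T=\sum_i\omega_i[z_i],\qquad T'=\sum_i\bar\omega_i[z_i].$$
The element $S\,T\,T'\,(S^{2\kappa}-(TT')^\kappa)$ vanishes under all homomorphisms $[z]\mapsto z^r$ with $r\ge1$. By the Vandermonde determinant, it is zero.

If the second alternative in property 2 fails, then $T$ and $T'$ are non-zero, and so is $S$. Hence $S^{2\kappa}=(TT')^\kappa$. Sending every $[z]$ to $1$ shows that $|\sum_i\omega_i|$ equals the number of summands. Thus all $\omega_i$ are equal. ∎
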